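\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The Fujita Exponent of the Thin Film Equation]
{The Fujita Exponent of the One-Dimensional Thin Film Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider the thin film equation $u_t+(u^nu_{xxx})_x=u^p$ on the
line, with mobility exponent $\frac12<n<3$. We prove that no
non-trivial non-negative solution is global when $1<p\le n+5$, while
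small droplets give rise to global decaying solutions when $p>n+5$.
This establishes, in one dimension, the critical exponent predicted by
Galaktionov-Harwin. We also find the sharp order of the lifespan of
small solutions, and show that for a general convex source $f$ the
dichotomy is decided by the convergence of
$\int_0^1 f(s)s^{-n-6}\,ds$. The equation has no comparison principle.
We replace it by a bound on the transport of mass which does not depend
on the source.
\end{abstract}

\section{Introduction} \label{S1}

We consider the thin film equation with a source,
\begin{align}
u_t+(u^nu_{xxx})_x & = f(u) \label{1.1}
\\ u(0,x) & = u_0(x)\ge 0 \notag
\end{align}
on $\bbR$. Here $u\ge 0$ is the height of a viscous film driven by
surface tension, and $f\ge 0$ with $f(0)=0$ feeds the film. The exponent
$n$ depends on the model: $n=1$ describes a neck of fluid in a Hele-Shaw
cell and $n=2$ a film with Navier slip. We assume $\frac12<n<3$
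throughout. Without the source, a droplet spreads and its height decays
like $t^{-1/(n+4)}$. We ask whether this spreading can keep a small
droplet in check when $f$ is superlinear, or whether the source always
wins in finite time.

For the equation $u_t=\Delta u+u^p$ on $\bbR^N$ the answer goes back to
Fujita \cite{Fu}. All positive solutions blow up when
$1<p<1+\frac2N$, and small ones are global when $p>1+\frac2N$. The
borderline exponent belongs to the blow-up range \cite{Ha,KST}. Integral
tests for more general sources appear in \cite{KST,LS}, and sharp
lifespan estimates in \cite{LN}. When $\Delta u$ is replaced by
$\Delta u^m$ with $m>1$, the critical exponent is $m+\frac2N$
\cite{Ga,SGKM}. The survey \cite{DL} covers many further second order
problems. For the fourth order equation $u_t+\Delta^2u=|u|^p$, the
critical exponent $1+\frac4N$ was found by
Egorov-Galaktionov-Kondratiev-Pohozaev \cite{EGKP} and
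Galaktionov-Pohozaev \cite{GP}.

In their study of thin films with absorption, Galaktionov-Harwin
\cite{GH} name $1+n+\frac4N$ as the Fujita exponent of the thin film
equation with the source $u^p$ on $\bbR^N$. We know of no proof of
either half of this statement for any $n>0$. The usual arguments do not
apply. There are no sub- or supersolutions, there is no kernel to
majorize, and the derivatives in $(u^nu_{xxx})_x$ cannot all be moved to
a test function. The known blow-up results for thin films, starting with
Bertozzi-Pugh \cite{BP2}, concern a destabilizing second order term and
do not apply to all non-trivial data.

Before stating our results we specify the solutions. Fix $\al$ with
\begin{equation} \label{1.2}
\max\{-1,\tfrac12-n\}<\al<\min\{0,2-n\},
\end{equation}
and let $\si\equiv n+\al-1\in(-\frac12,1)$. On the set where $u>0$ we
write
\[
X\equiv u^{\si/2}u_{xx},\qquad Y\equiv u^{\si/2-1}u_x^2,\qquad
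D\equiv X^2+Y^2.
\]
These, and all other expressions with derivatives of $u$ under an
integral sign, are taken to be zero where $u=0$.

\begin{definition} \label{D.1.1}
A {\it solution} of \eqref{1.1} on $[0,T)$ is a continuous function
$u:[0,T)\times\bbR\to[0,\infty)$ with $u(0,\cdot)=u_0$ such that
\begin{itemize}
\item[(a)] $u$ is bounded on $[0,T']\times\bbR$ for each $T'<T$;
\item[(b)] $u$ is smooth and satisfies the equation on the set where
$u>0$ and $t>0$;
\item[(c)] $D$ is integrable on compact subsets of $[0,T)\times\bbR$.
\end{itemize}
It is {\it global} if $T=\infty$. The {\it lifespan} $T(u_0)$ is the
supremum of those $T$ for which a solution on $[0,T)$ exists. A
{\it droplet} is a function $\phi\in H^1(\bbR)$ with
$0\le\phi\not\equiv 0$ and $\int(1+|x|)\phi\,dx<\infty$.
\end{definition}

Condition (c) is the regularity of the strong (zero contact angle)
solutions of Beretta-Bertsch-Dal Passo \cite{BBD} and Bertozzi-Pugh
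\cite{BP1}. We will see that it makes the equation hold in the sense of
distributions, and that $T(\phi)>0$ for each droplet $\phi$. We do not
assume that solutions are unique. Our first result identifies the
critical exponent as $n+5$.

\begin{theorem} \label{T.1.2}
Let $\frac12<n<3$ and $f(u)=u^p$ with $p>1$.
\begin{itemize}
\item[{\rm (i)}] If $p\le n+5$, then $T(u_0)<\infty$ for every
$u_0\not\equiv 0$.
\item[{\rm (ii)}] If $p>n+5$ and $\phi$ is a droplet, then there is
$B<\infty$ such that for all small $\eps>0$, \eqref{1.1} with
$u_0=\eps\phi$ has a global solution satisfying
\begin{equation} \label{1.3}
\|u(t,\cdot)\|_\infty\le B\eps(1+\eps^nt)^{-1/(n+4)}.
\end{equation}
\end{itemize}
\end{theorem}

{\it Remarks.} 1. Part (i) needs no decay of $u_0$ and no energy
inequality, and it includes the borderline case $p=n+5$.
\smallskip

2. Both parts are special cases of Theorem \ref{T.3.1}, which gives a
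necessary and sufficient condition for general convex sources.
\smallskip

3. The bound $n<3$ is natural, since the source-free equation has no
spreading source-type solutions for $n\ge 3$ \cite{BPW}. The bound
$n>\frac12$ is needed for \eqref{1.2}. Our results leave open the case
$n\le\frac12$, as well as dimensions $N\ge 2$.
\smallskip

Our second result says how long small solutions survive. We write
$a\asymp b$ when $a/b$ lies between two positive constants independent
of $\eps$.

\begin{theorem} \label{T.1.3}
Let $\frac12<n<3$ and $f(u)=u^p$, and let $\phi$ be a droplet. Then for
all small $\eps>0$,
\begin{itemize}
\item[{\rm (i)}] $T(\eps\phi)\asymp\eps^{1-p}$ if $1<p\le n+1$;
\item[{\rm (ii)}] $T(\eps\phi)\asymp\eps^{-4(p-1)/(n+5-p)}$ if
$n+1\le p<n+5$;
\item[{\rm (iii)}] $\log T(\eps\phi)\asymp\eps^{-4}$ if $p=n+5$.
\end{itemize}
\end{theorem}

For second order equations, Meier \cite{Me} showed that the outcome is
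governed by the time integral of the growth rate $f(u)/u$ along
solutions of the source-free problem (see also \cite[Lemma 2.1]{Zl}).
His proof compares the two problems pointwise. We recover both
directions of this principle without comparison. The main step is Lemma
\ref{L.2.2}. It says that if no interval of length $R$ holds more than
mass $m$, then the fluid needs time of order $R^{n+4}m^{-n}$ to move an
appreciable part of $m$ over distance $R$, {\it whatever the
non-negative source is}. So either the mass of a droplet stays together
long enough for the source to double it, or twice that mass has already
collected elsewhere. In both cases we can repeat the argument, and the
doubling times turn out to be summable.

Lemma \ref{L.2.2} rests on the local entropy estimates of
\cite{BBD,Be1}. We use them for a concave power of $u$, so that the
source has a favorable sign, a device familiar from Mitidieri-Pohozaev
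\cite{MP}. The existence proof uses the regularization of
Bernis-Friedman \cite{BF} and an inequality of Bernis \cite{Be2}. Decay
estimates of the kind it produces are known for $f\equiv 0$
\cite{Be1,Be3}.

Section \ref{S2} contains the lemmas on confinement and decay. In
Section \ref{S3} we prove the general dichotomy (Theorem \ref{T.3.1})
and deduce Theorems \ref{T.1.2} and \ref{T.1.3}. From now on
$\beta\equiv\frac1{n+4}$, and $\psi\in C_c^\infty((-2,2))$ is a fixed
function with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$.

\section{Confinement and decay lemmas} \label{S2}

In the first two lemmas $f\ge0$ is any continuous function with
$f(0)=0$, and the constants $c,C>0$ depend only on $n$ and $\al$. We will
use the identity
\begin{equation} \label{2.1}
X^2+\tfrac{\si(1-\si)}3Y^2
=Q+\tfrac{2(1-\si)}9\,(u^{\si-1}u_x^3)_x,
\end{equation}
where $(u^{\si-1}u_x^3)_x=3XY-(1-\si)Y^2$ and
\[
Q\equiv\big(X-\tfrac{1-\si}3Y\big)^2+\tfrac{(1-\si)(1+2\si)}9Y^2 .
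\]
Since $-\frac12<\si<1$, we have $Q\ge cD$.

\begin{lemma} \label{L.2.1}
Let $u$ be a solution on $[0,T)$ and $0\le t_0<t_1<T$, and let $\iint$
denote the integral over $(t_0,t_1)\times\bbR$.
\begin{itemize}
\item[{\rm (i)}] For $\varphi\in C_c^\infty(\bbR)$,
\[
\int\big(u(t_1)-u(t_0)\big)\varphi=\iint f(u)\varphi
-\iint\big(nu^{n-1}u_xu_{xx}\varphi_x+u^nu_{xx}\varphi_{xx}\big).
\]
\item[{\rm (ii)}] For $0\le\zeta\in C_c^\infty(\bbR)$,
\[
\iint D\zeta^4\le C\int u(t_1)^{1+\al}\zeta^4
+C\iint u^{n+1+\al}\big(\zeta_x^4+\zeta^2\zeta_{xx}^2\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By continuity we may assume $t_0>0$. For $s\ge0$ and $\del>0$ let
$\chi(s)\equiv1-\psi(s/\del)$. With $\gamma\in\{0,\al\}$, put
\[
G(s)\equiv\int_0^s\chi(r)r^\gamma\,dr,\qquad a(s)\equiv s^nG''(s),
\qquad b(s)\equiv s^nG'(s).
\]
These functions vanish for $s\le\del$, so we can multiply the equation
by $G'(u)\varphi$ and integrate by parts. The fourth order term gives
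$\iint(au_x\varphi+b\varphi_x)u_{xxx}$, and further integration by
parts yields
\begin{align}
\int G(u)\varphi\,\Big|_{t_0}^{t_1}
&=\iint G'f\varphi-\iint\big(au_{xx}^2-\tfrac13a''u_x^4\big)\varphi
\label{2.2} \\
&\quad+\iint\big(\tfrac13a'u_x^3-(a+b')u_xu_{xx}\big)\varphi_x
-\iint bu_{xx}\varphi_{xx}. \notag
\end{align}
We have $|a^{(j)}(s)|\le Cs^{n+\gamma-1-j}$ and
$|b^{(j)}(s)|\le Cs^{n+\gamma-j}$ for $j\le 2$, uniformly in $\del$.
With $W\equiv u^{(n+1+\al)/2}$, we also have
\begin{equation} \label{2.3}
u^{\si-1}|u_x|^3,\ u^\si|u_xu_{xx}|\le D^{3/4}W^{1/2},
\qquad u^{\si+1}|u_{xx}|\le D^{1/2}W.
\end{equation}
So in the last three integrals in \eqref{2.2}, the coefficients of
$\varphi,\varphi_x,\varphi_{xx}$ are bounded by $Cu^{\gamma-\al}$ times
$D$, $D^{3/4}W^{1/2}$, $D^{1/2}W$, respectively. By Definition
\ref{D.1.1}(c) and dominated convergence, we can let $\del\to0$ in them.
For $\gamma=0$ this gives (i).

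Now take $\gamma=\al$ and $\varphi=\zeta^4$. We drop the non-negative
terms $\iint G'f\varphi$ and $\int G(u(t_0))\varphi$ and let $\del\to0$.
Then $a(s)\to\al s^\si$, and so
\begin{align*}
|\al|\iint\big(X^2+\tfrac{\si(1-\si)}3Y^2\big)\varphi
&\le C\int u(t_1)^{1+\al}\varphi \\
&\quad+C\iint\big(D^{3/4}W^{1/2}|\varphi_x|+D^{1/2}W|\varphi_{xx}|\big).
\end{align*}
Letting $\del\to0$ in $\iint(\chi(u)u^{\si-1}u_x^3\varphi)_x=0$ shows
that the last term of \eqref{2.1} may be integrated by parts. By
\eqref{2.3}, the left hand side above can therefore be replaced by
$c\iint D\varphi$. Young's inequality now gives (ii).
\end{proof}

The next lemma is our substitute for the comparison principle. We let
$\psi_{y,R}(x)\equiv\psi(\frac{x-y}R)$, and call $\int_Iu(t,x)\,dx$ the
{\it mass} of the interval $I$ at time $t$.

\begin{lemma} \label{L.2.2}
There are $C_0,\kappa>0$, depending only on $n$ and $\al$, such that the
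following holds. Let $u$ be a solution on $[0,T)$ and $0\le t_0<t_1<T$.
Assume that each interval of length $R$ has mass at most $m$ at each
$t\in[t_0,t_1]$, and that $t_1-t_0\le\eta R^{n+4}m^{-n}$ with
$\eta\le1$. Then for all $y\in\bbR$,
\[
\bigg|\int\big(u(t_1)-u(t_0)\big)\psi_{y,R}
-\int_{t_0}^{t_1}\!\!\int f(u)\psi_{y,R}\bigg|\le C_0\eta^\kappa m.
\]
\end{lemma}

\begin{proof}
The function $\frac Rm u(R^{n+4}m^{-n}t,y+Rx)$ solves \eqref{1.1} with
another non-negative source. So we may assume $R=m=1$ and $y=0$. For an
interval $I$ of unit length, let $h_I(t)\equiv\max_Iu(t,\cdot)$ and
$d_I(t)\equiv\int_ID(t,x)\,dx$. We claim that
\begin{equation} \label{2.4}
h_I^{\,n+4+\al}\le C(1+d_I).
\end{equation}
Indeed, if $h\equiv h_I>2$, then $I$ contains an interval $J$ on which
$\frac h2\le u\le h$ and both these values are attained. The mass bound
gives $|J|\le\frac2h$, so
\[
\Big(\frac h2\Big)^4\le|J|^3\int_Ju_x^4\le 8h^{-3}h^{2-\si}d_I.
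\]
This proves \eqref{2.4}, because $5+\si=n+4+\al$.

Let $U\equiv\sup_I\int_{t_0}^{t_1}\!\int_Iu^{n+1+\al}$, which is finite
because $u$ is bounded. As $0<1+\al<1$, Jensen's inequality gives
$\int_Iu^{1+\al}\le1$. Lemma \ref{L.2.1}(ii), with $\zeta$ a translate
of $\psi$, and \eqref{2.4} then show that for every $I$,
\begin{equation} \label{2.5}
\int_{t_0}^{t_1}\big(d_I+h_I^{\,n+4+\al}\big)\,dt\le C(1+U).
\end{equation}
By H\"older's inequality in time,
$U\le C(1+U)^{(n+1+\al)/(n+4+\al)}$. Hence $U\le C$.

It remains to bound the last integral in Lemma \ref{L.2.1}(i). By
\eqref{2.3},
\[
u^{n-1}|u_xu_{xx}|\le D^{3/4}u^{(n+1-3\al)/4},\qquad
u^n|u_{xx}|\le D^{1/2}u^{(n+1-\al)/2}.
\]
Since $-1<\al<0$, we have $n-j\al<n+4+\al$ for $j=1,3$. The mass bound,
H\"older's inequality, and \eqref{2.5} give for these $j$
\[
\int_{t_0}^{t_1}\!\!\int_Iu^{n+1-j\al}
\le\int_{t_0}^{t_1}h_I^{\,n-j\al}\,dt\le C\eta^{4\kappa},
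\qquad\kappa\equiv\frac{1+\al}{n+4+\al}.
\]
We cover the support of $\psi$ by four unit intervals and apply
H\"older's inequality and \eqref{2.5} once more. The last integral in
Lemma \ref{L.2.1}(i) is then at most $C\eta^\kappa$ in absolute value.
\end{proof}

We turn to the construction of solutions. We will need an inequality of
Bernis \cite{Be2}, whose short proof we include in the form required
here. Let $\bbT\equiv\bbR/2L\bbZ$, identified with $[-L,L]$.

\begin{lemma}[Bernis] \label{L.2.3}
Let $0\le v\in C(\bbT)$ be smooth on $\{v>0\}$. Assume that
$\int_\bbT D<\infty$, where $D$ is formed with $v$ and with some
$\al<\frac{1-2n}5$ satisfying \eqref{1.2}. Then
\[
\int_\bbT v^{n-4}v_x^6\le\omega^{-2}\int_\bbT v^nv_{xxx}^2,
\qquad\omega\equiv\frac{(3-n)(2n-1)}{25}.
\]
\end{lemma}

{\it Remark.} Such $\al$ exists because
$\frac{1-2n}5>\max\{-1,\frac12-n\}$ for $\frac12<n<3$.

\begin{proof}
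Put $k\equiv\frac{3-n}5$ and
$K\equiv v^{n-2}v_x^3v_{xx}-\frac{n-2+6k}5v^{n-3}v_x^5$. A computation
gives
\begin{align*}
K_x&=v^{n-2}v_x^3v_{xxx}+3v^{n-4}v_x^2\,(vv_{xx}-kv_x^2)^2
+\omega v^{n-4}v_x^6 \\
&\ge\frac\omega2v^{n-4}v_x^6-\frac1{2\omega}v^nv_{xxx}^2.
\end{align*}
If $v>0$ everywhere, we integrate this over $\bbT$. Otherwise let
$(x_-,x_+)$ be a component of $\{v>0\}$. There $v^{\si-1}v_x^3$ vanishes
at a maximum of $v$ and has derivative bounded by $CD$. So $|v_x|$ is
bounded by a constant times $v^{(1-\si)/3}$. Our assumption on $\al$
means that $\frac{1-\si}3>k$, and hence both $v_x$ and $v^{n-3}v_x^5$
tend to $0$ at $x_\pm$. Since $v_x^2\ge0$, there are points arbitrarily
close to $x_-$ where $v_xv_{xx}\ge0$, and points arbitrarily close to
$x_+$ where $v_xv_{xx}\le0$. Along these, $\liminf K\ge0$ at $x_-$ and
$\limsup K\le0$ at $x_+$. We integrate between such points, pass to the
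limit, and sum over the components.
\end{proof}

For the rest of the paper we assume that
\begin{equation} \label{2.6}
\begin{gathered}
f\in C^1([0,\infty))\cap C^\infty((0,\infty))\text{ is convex}, \\
f(0)=0,\quad f>0\text{ on }(0,\infty).
\end{gathered}
\end{equation}

\begin{lemma} \label{L.2.4}
For each droplet $\phi$ there is $B=B(n,\phi)$ with the following
property. If $f$ satisfies \eqref{2.6}, $0<T\le\infty$, and
\begin{equation} \label{2.7}
\int_0^Tf'\big(2B(1+t)^{-\beta}\big)\,dt\le1,
\end{equation}
then \eqref{1.1} with $u_0=\phi$ has a solution on $[0,T)$ such that
$\|u(t,\cdot)\|_\infty\le B(1+t)^{-\beta}$.
\end{lemma}

{\it Remarks.} 1. Taking $T$ small shows that $T(\phi)>0$.
\smallskip

2. The solution satisfies Definition \ref{D.1.1}(c) for all $\al$ in
\eqref{1.2}.

\begin{proof}
We will choose $B$ at the end of Step 3. Let
\[
F(t,s)\equiv\int_0^sf'(r)\,\psi\Big(\frac{r(1+t)^\beta}B\Big)\,dr,
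\qquad\lambda(t)\equiv f'\big(2B(1+t)^{-\beta}\big).
\]
Then $F(t,s)=f(s)$ for $s\le B(1+t)^{-\beta}$. Moreover,
$0\le F_s\le\lambda$, $0\le F\le\lambda s$, and
$\int_0^T\lambda\le1$. Fix $T'<T$ and $L\ge2+(1+T')^\beta$, and view
$\phi_L(x)\equiv\phi(x)\psi(2x/L)$ as a function on $\bbT$. In Steps
1--3, spatial integrals are over $\bbT$, and $C$ depends only on $n$ and
$\phi$. In particular, it does not depend on $B,f,T'$, or $L$.
\smallskip

{\it Step 1: the regularized problem.} Following \cite{BF,BBD}, we let
$\mu(s)\equiv(s^{-n}+\del s^{-5})^{-1}\le s^n$ and solve
\[
u_t+J_x=F(t,u),\qquad J\equiv\mu(u)u_{xxx}
\]
on $\bbT$. The initial datum is $\del^{1/4}$ plus a mollification of
$\phi_L$ at scale $\del$, with $\del>0$ small depending on $L$. By
standard parabolic theory (see \cite{BF,Ei}) there is a smooth positive
solution $u=u_\del$. It can be continued as long as it is bounded in a
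H\"older norm and bounded away from zero. Put
\[
M\equiv\int u,\quad P\equiv\int|x|u,\quad E\equiv\int u_x^2,\quad
H\equiv\int\mu(u)u_{xxx}^2.
\]
Then $M'\le\lambda M$, $P'\le\int|J|+\lambda P$, and
$E'\le-2H+2\lambda E$. So for $0\le s\le t\le T'$,
\begin{gather}
M(t)\le C,\qquad P(t)\le C+C\int_0^t\!\!\int|J|, \label{2.8} \\
E(t)+2\int_s^tH\le e^2E(s)\le C. \label{2.9}
\end{gather}
If $h\equiv\max_xu>M/L$, then $u$ passes from $\frac h2$ to $h$ within
distance $2M/h$, and so $h^3\le8ME$. Thus
\begin{equation} \label{2.10}
h\le2(ME)^{1/3}+M/L.
\end{equation}
Hence $u$ is bounded, it is $\frac12$-H\"older continuous in $x$, and
$\iint J^2\le C$. Testing the equation with a mollifier of width
$r\le1$ gives
\[
|u(t,x)-u(s,x)|\le Cr^{1/2}+Cr^{-3/2}|t-s|^{1/2}+C\lambda(0)|t-s|.
\]
With $r=|t-s|^{1/4}$ we see that $u$ is $\frac18$-H\"older continuous in
$t$. All these bounds are uniform in $\del$ and $L$.

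Next, for any $\al$ in \eqref{1.2}, let
\[
G(s)\equiv\frac{s^{1+\al}}{\al(1+\al)}
+\frac{\del s^{\si-3}}{(3-\si)(4-\si)}.
\]
Then $G'<0$ and $\mu G''=s^\si$. Integration by parts and \eqref{2.1}
give
\[
\frac d{dt}\int G(u)\le\int u^\si u_xu_{xxx}=-\int Q.
\]
The integral $\int G(u(0))$ is bounded above uniformly in $\del$,
because $u(0)\ge\del^{1/4}$ and $3-\si<4$. Therefore
\begin{equation} \label{2.11}
\int_0^t\!\!\int D+\del\int u(t)^{\si-3}\le C_{L,\al}.
\end{equation}
Since $\si-3<-2$ and $u$ is $\frac12$-H\"older continuous in $x$, this
keeps $u_\del$ away from zero for each fixed $\del$. So $u_\del$ exists
on $[0,T']$.
\smallskip

{\it Step 2: the limit $\del\to0$.} Along a subsequence, $u_\del$
converges uniformly to some $u\ge0$ with $u(0)=\phi_L$. On compact
subsets of $\{u>0,\,t>0\}$ the equations are uniformly parabolic with
uniformly H\"older continuous coefficients. As in \cite{BF}, interior
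Schauder estimates (applied to a primitive of $u_\del$) show that the
convergence is smooth there. So $u_t+(u^nu_{xxx})_x=F(t,u)$ on this set,
and Fatou's lemma and \eqref{2.11} give $\iint D<\infty$ for each $\al$.

From now on $M,P,E,h$ and $H\equiv\int u^nu_{xxx}^2$ refer to $u$, and
the quantities from Step 1 carry the index $\del$. For $r>0$ and small
$\del$, the Cauchy-Schwarz inequality and \eqref{2.11} give
\[
\iint_{\{u\le r\}}(u_\del)_x^2\le C_{L,\al,T'}\,r^{1-\si/2}.
\]
Together with the smooth convergence on $\{u>0,\,t>0\}$ and the bound
$E_\del\le C$, this shows that $(u_\del)_x\to u_x$ in
$L^2((0,T')\times\bbT)$. Along a further subsequence,
$E_\del(s)\to E(s)$ for $s=0$ and for almost every $s$. Also
$E(t)\le\liminf E_\del(t)$ for every $t$. Let
\[
A\equiv1+\sup_{t\le T'}(1+t)^{3\beta}E(t)<\infty.
\]
From \eqref{2.9} we get $E(t)\le e^2E(s)$ for every $t$ and almost every
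$s<t$. Approaching any $s\in[0,T']$ from below by times at which
$E_\del\to E$, we also get
\begin{equation} \label{2.12}
\int_s^{T'}H\le\limsup_{\del\to0}\int_s^{T'}H_\del
\le CA(1+s)^{-3\beta}.
\end{equation}

{\it Step 3: decay.} The bound \eqref{2.10} holds for $u$ as well. By
our choice of $L$,
\begin{equation} \label{2.13}
h(t)\le CA^{1/3}(1+t)^{-\beta}.
\end{equation}
Let $q\equiv\frac{4-n}2$ and $S\equiv\int u^q$. We claim that for some
$\nu=\nu(n)\in[0,1)$,
\begin{equation} \label{2.14}
S(t)^2\le CA^\nu(1+t)^{(n-2)\beta}.
\end{equation}
For $n\le2$ this follows from $S\le Mh^{q-1}$, with
$\nu=\frac{2-n}3$. Let $n>2$. We have
$\int|J_\del|\le H_\del^{1/2}(\int u_\del^n)^{1/2}$ and
$\int u^n\le Mh^{n-1}$. So if $s<t\le T'$ and $1+t\le2(1+s)$, then
\eqref{2.12} and \eqref{2.13} give
\[
\limsup_{\del\to0}\int_s^t\!\!\int|J_\del|
\le CA^{(n+2)/6}(1+s)^{(1-(n+2)\beta)/2}=CA^{(n+2)/6}(1+s)^\beta.
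\]
Summing over dyadic intervals in \eqref{2.8}, we obtain
$P(t)\le Cr$ with $r\equiv A^{(n+2)/6}(1+t)^\beta$. Since
$\frac12<q<1$, H\"older's inequality on $\{|x|\le r\}$ and on
$\{|x|>r\}$ yields
\[
S\le CM^qr^{1-q}+CP^qr^{1-2q}\le Cr^{1-q}.
\]
This is \eqref{2.14} with $\nu=\frac{n^2-4}6$.

By H\"older's inequality and Lemma \ref{L.2.3}, for almost every $t$,
\[
E^3\le S^2\int u^{n-4}u_x^6\le CS^2H.
\]
So for $1\le t\le T'$ we get from \eqref{2.12} and \eqref{2.14}
\[
tE(t)^3\le C\int_{t/2}^tE^3\le CA^{1+\nu}t^{(n-5)\beta},
\]
that is, $E(t)^3\le CA^{1+\nu}t^{-9\beta}$. As $E\le C$ on $[0,1]$, it
follows that $A^3\le CA^{1+\nu}$, and so $A\le C$. Now \eqref{2.13}
reads $h(t)\le B_0(1+t)^{-\beta}$, where $B_0$ depends only on $n$ and
$\phi$. We choose $B\equiv B_0$. Then $F(t,u)=f(u)$, so the periodic
extension of $u$ is a solution of \eqref{1.1} on $[0,T')$.
\smallskip

{\it Step 4: the limit $L\to\infty$.} Let $T'\to T$ and $L\to\infty$.
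The H\"older bounds from Step 1 give a subsequence of our periodic
solutions which converges locally uniformly. As in Step 2, the
convergence is smooth where the limit and $t$ are positive. Lemma
\ref{L.2.1}(ii) bounds the integral of $D$ over each compact set,
uniformly in $L$. By Fatou's lemma the limit is a solution on $[0,T)$.
It has initial datum $\phi$ and is bounded by $B(1+t)^{-\beta}$.
\end{proof}

\section{Proofs of the main results} \label{S3}

We first treat general sources. Under \eqref{2.6}, the growth rate
$g(s)\equiv f(s)/s$ is positive and non-decreasing on $(0,\infty)$.

\begin{theorem} \label{T.3.1}
Let $\frac12<n<3$, let $f$ satisfy \eqref{2.6} and
$\int_1^\infty\frac{ds}{f(s)}<\infty$, and put
\[
I\equiv\int_0^1\frac{f(s)}{s^{n+6}}\,ds.
\]
\begin{itemize}
\item[{\rm (i)}] If $I=\infty$, then $T(u_0)<\infty$ for every
$u_0\not\equiv0$.
\item[{\rm (ii)}] If $I<\infty$ and $\phi$ is a droplet, then for all
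small $\eps>0$ there is a global solution with $u_0=\eps\phi$ which
satisfies \eqref{1.3} with $B$ from Lemma \ref{L.2.4}.
\end{itemize}
\end{theorem}

Part (i) comes from iterating the following lemma. We fix
$\eta\in(0,2^{-n}]$ such that $2C_0(2^n\eta)^\kappa\le\frac12$, with
$C_0,\kappa$ from Lemma \ref{L.2.2}.

\begin{lemma} \label{L.3.2}
Let $u$ be a solution on $[0,T)$, and let $[y-R,y+R]$ have mass at least
$m>0$ at time $t_0$. Put $\rho(t)\equiv\max\{R,(m^nt/\eta)^\beta\}$, and
assume that $t_0+\theta<T$ and
\[
\int_0^\theta g\Big(\frac m{8\rho(t)}\Big)\,dt=20.
\]
Then some interval of length $2\rho(\theta)$ has mass at least $2m$ at
some time in $[t_0,t_0+\theta]$.
\end{lemma}

\begin{proof}
Suppose not. Then all intervals of length at most $2\rho(\theta)$ have
mass less than $2m$ throughout $[t_0,t_0+\theta]$. For $0<t\le\theta$ we
have $t\le2^n\eta\,\rho(t)^{n+4}(2m)^{-n}$. So Lemma \ref{L.2.2} applies
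on $[t_0,t_0+t]$, with $\rho(t),2m,2^n\eta$ in place of $R,m,\eta$, and
its right hand side is at most $\frac m2$. Since $f\ge0$, the interval
$J_t\equiv[y-2\rho(t),y+2\rho(t)]$ has mass at least $\frac m2$ at time
$t_0+t$. Jensen's inequality and the monotonicity of $g$ now give
\[
\int_{J_t}f\big(u(t_0+t,x)\big)\,dx
\ge\frac m2\,g\Big(\frac m{8\rho(t)}\Big).
\]
Let $\varphi\equiv\psi_{y,2\rho(\theta)}$, which equals $1$ on each
$J_t$. Then
\[
\int_{t_0}^{t_0+\theta}\!\!\int f(u)\varphi\ge10m.
\]
On the other hand, the support of $\varphi$ has mass at most $8m$. Lemma
\ref{L.2.2} on $[t_0,t_0+\theta]$, with $2\rho(\theta)$ in place of $R$,
bounds the same integral by $8m+\frac m2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.3.1}]
(i) Choose an interval of length $2R_0$ whose initial mass $m_0$ is
positive, and let $m_k\equiv2^km_0$. Given $R_k$, put
$\rho_k(t)\equiv\max\{R_k,(m_k^nt/\eta)^\beta\}$, and define $\theta_k$
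and $R_{k+1}$ by
\begin{equation} \label{3.1}
\int_0^{\theta_k}g\Big(\frac{m_k}{8\rho_k(t)}\Big)\,dt=20,
\qquad R_{k+1}\equiv\rho_k(\theta_k).
\end{equation}
To see that $\theta_k$ exists, substitute $s=m_k/(8\rho_k(t))$ on the
set where $\rho_k(t)>R_k$. There $t=\eta m_k^4(8s)^{-n-4}$, and so
$|dt|=c_0m_k^4s^{-n-5}|ds|$ with $c_0\equiv(n+4)8^{-n-4}\eta$. As
$\int_0^1g(s)s^{-n-5}ds=I=\infty$, the integral in \eqref{3.1} taken
over $(0,\infty)$ diverges. These sequences do not depend on the
solution.

Let $h_k\equiv m_k/(8R_k)$, so that
$m_k/(8\rho_k(\theta_k))=h_{k+1}/2$. The same substitution and the
monotonicity of $g$ give
\begin{equation} \label{3.2}
c_0m_k^4\int_{h_{k+1}/2}^{h_k}\frac{g(s)}{s^{n+5}}\,ds\le20,
\qquad\theta_k\le\frac{20}{g(h_{k+1}/2)}.
\end{equation}
The function $\Psi(h)\equiv\int_h^{h_0}g(s)s^{-n-5}ds$ is strictly
decreasing on $(0,\infty)$, and $\Psi(0+)=\infty$. By \eqref{3.2},
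\[
\Psi(h_{k+1})\le\Psi(h_{k+1}/2)\le\Psi(h_k)+\frac{20}{c_0m_k^4}.
\]
Since $\sum_km_k^{-4}\le2m_0^{-4}$, we obtain $h_{k+1}/2\ge h_*$ for all
$k$, where $h_*\in(0,h_0)$ is defined by
\begin{equation} \label{3.3}
\Psi(h_*)=\frac{40}{c_0m_0^4}.
\end{equation}
Hence $\theta_k\le\theta_*\equiv20/g(h_*)$, and by induction
$R_{k+1}\le\max\{R_0,(m_k^n\theta_*/\eta)^\beta\}$. This improves the
lower bound on $h_{k+1}$ to
\begin{equation} \label{3.4}
\frac{h_{k+1}}2\ge2^{4\beta k}h_{**},\qquad
h_{**}\equiv\min\Big\{h_0,\,
\frac18\Big(\frac{\eta m_0^4}{\theta_*}\Big)^\beta\Big\}.
\end{equation}
By \eqref{3.2} and \eqref{3.4},
\begin{equation} \label{3.5}
\Theta\equiv\sum_{k\ge0}\theta_k
\le\sum_{k\ge0}\frac{20}{g(2^{4\beta k}h_{**})}.
\end{equation}
The last sum is finite because $g$ is monotone and
$\int_1^\infty\frac{ds}{sg(s)}<\infty$.

Suppose that a solution exists on $[0,T)$ with $T>\Theta$. Repeated use
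of Lemma \ref{L.3.2} gives, for each $k$, an interval of length $2R_k$
with mass at least $m_k$ at some time $t_k\le\Theta$. Then
$\|u(t_k,\cdot)\|_\infty\ge4h_k\to\infty$, contradicting Definition
\ref{D.1.1}(a). So $T(u_0)\le\Theta<\infty$.

(ii) The function $u(t,x)=\eps v(\eps^nt,x)$ solves \eqref{1.1} with
$u_0=\eps\phi$ precisely when $v$ solves it with datum $\phi$ and source
$\eps^{-n-1}f(\eps v)$. By Lemma \ref{L.2.4}, a solution on $[0,T)$
satisfying \eqref{1.3} exists as soon as
\begin{equation} \label{3.6}
\eps^{-n}\int_0^{\eps^nT}f'\big(2B\eps(1+t)^{-\beta}\big)\,dt\le1.
\end{equation}
For $T=\infty$, the left hand side equals
\[
(n+4)(2B)^{n+4}\eps^4\int_0^{2B\eps}\frac{f'(s)}{s^{n+5}}\,ds.
\]
By convexity $f'(s)\le f(2s)/s$, so this is finite when $I<\infty$, and
it tends to $0$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.2}]
For $f(s)=s^p$ we have $I=\infty$ precisely when $p\le n+5$, so Theorem
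\ref{T.3.1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.3}]
All constants below are independent of $\eps$. For $p<n+5$, the left
hand side of \eqref{3.6} is bounded both by $C\eps^{p-1}T$ and by
\[
C\eps^{p-1-n}(\eps^nT)^{1-(p-1)\beta}
=C\big(\eps^{4(p-1)}T^{n+5-p}\big)^\beta.
\]
For $p=n+5$ it equals $C\eps^4\log(1+\eps^nT)$. This gives the lower
bounds in (i)--(iii).

For the upper bounds, we use the proof of Theorem \ref{T.3.1}(i) with
$R_0$ fixed, so that $m_0\asymp h_0\asymp\eps$. With $g(s)=s^{p-1}$, the
bound \eqref{3.5} becomes $T(\eps\phi)\le Ch_{**}^{1-p}$. If $p<n+5$,
then \eqref{3.3} gives
\[
h_*^{-(n+5-p)}=h_0^{-(n+5-p)}+C\eps^{-4},
\]
and so $h_*\asymp\min\{\eps,\eps^{4/(n+5-p)}\}$. In particular
$\eps^4\ge ch_*^{n+5-p}$. Therefore
$m_0^4/\theta_*\asymp\eps^4h_*^{p-1}\ge ch_*^{n+4}$ and
$h_{**}\ge ch_*$. It follows that
\[
T(\eps\phi)\le C\max\big\{\eps^{1-p},\,\eps^{-4(p-1)/(n+5-p)}\big\},
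\]
which proves (i) and (ii). If $p=n+5$, then \eqref{3.3} gives
$h_*=h_0e^{-C\eps^{-4}}$, and $h_{**}\ge c\eps^{4\beta}h_*$. Hence
$\log T(\eps\phi)\le C\eps^{-4}$ for small $\eps$, which proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD} E.~Beretta, M.~Bertsch, and R.~Dal Passo,
\it Nonnegative solutions of a fourth-order nonlinear degenerate
parabolic equation, \rm Arch. Rational Mech. Anal. {\bf 129} (1995),
175--200.

\bibitem{Be1} F.~Bernis, \it Finite speed of propagation and continuity
of the interface for thin viscous flows, \rm Adv. Differential Equations
{\bf 1} (1996), 337--368.

\bibitem{Be2} F.~Bernis, \it Integral inequalities with applications to
nonlinear degenerate parabolic equations, \rm Nonlinear Problems in
Applied Mathematics, SIAM, Philadelphia, 1996, 57--65.

\bibitem{Be3} F.~Bernis, \it Finite speed of propagation for thin
viscous flows when $2\le n<3$, \rm C. R. Acad. Sci. Paris S\'er. I Math.
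{\bf 322} (1996), 1169--1174.

\bibitem{BF} F.~Bernis and A.~Friedman, \it Higher order nonlinear
degenerate parabolic equations, \rm J. Differential Equations {\bf 83}
(1990), 179--206.

\bibitem{BPW} F.~Bernis, L.A.~Peletier, and S.M.~Williams, \it Source
type solutions of a fourth order nonlinear degenerate parabolic
equation, \rm Nonlinear Anal. {\bf 18} (1992), 217--234.

\bibitem{BP1} A.L.~Bertozzi and M.C.~Pugh, \it The lubrication
approximation for thin viscous films: regularity and long-time behavior
of weak solutions, \rm Comm. Pure Appl. Math. {\bf 49} (1996), 85--123.

\bibitem{BP2} A.L.~Bertozzi and M.C.~Pugh, \it Finite-time blow-up of
solutions of some long-wave unstable thin film equations, \rm Indiana
Univ. Math. J. {\bf 49} (2000), 1323--1366.

\bibitem{DL} K.~Deng and H.A.~Levine, \it The role of critical exponents
in blow-up theorems: the sequel, \rm J. Math. Anal. Appl. {\bf 243}
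(2000), 85--126.

\bibitem{EGKP} Yu.V.~Egorov, V.A.~Galaktionov, V.A.~Kondratiev, and
S.I.~Pohozaev, \it On the necessary conditions of global existence to a
quasilinear inequality in the half-space, \rm C. R. Acad. Sci. Paris
S\'er. I Math. {\bf 330} (2000), 93--98.

\bibitem{Ei} S.D.~Eidelman, \it Parabolic Systems, \rm North-Holland,
Amsterdam, 1969.

\bibitem{Fu} H.~Fujita, \it On the blowing up of solutions of the Cauchy
problem for $u_t=\Delta u+u^{1+\alpha}$, \rm J. Fac. Sci. Univ. Tokyo
Sect. I {\bf 13} (1966), 109--124.

\bibitem{Ga} V.A.~Galaktionov, \it Blow-up for quasilinear heat
equations with critical Fujita's exponents, \rm Proc. Roy. Soc.
Edinburgh Sect. A {\bf 124} (1994), 517--525.

\bibitem{GH} V.A.~Galaktionov and P.J.~Harwin, \it On centre subspace
behaviour in thin film equations, \rm arXiv:0901.3995.

\bibitem{GP} V.A.~Galaktionov and S.I.~Pohozaev, \it Existence and
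blow-up for higher-order semilinear parabolic equations: majorizing
order-preserving operators, \rm Indiana Univ. Math. J. {\bf 51} (2002),
1321--1338.

\bibitem{Ha} K.~Hayakawa, \it On nonexistence of global solutions of
some semilinear parabolic differential equations, \rm Proc. Japan Acad.
{\bf 49} (1973), 503--505.

\bibitem{KST} K.~Kobayashi, T.~Sirao, and H.~Tanaka, \it On the growing
up problem for semilinear heat equations, \rm J. Math. Soc. Japan
{\bf 29} (1977), 407--424.

\bibitem{LS} R.~Laister and M.~Sier\.z\c{e}ga, \it A blow-up dichotomy
for semilinear fractional heat equations, \rm Math. Ann. {\bf 381}
(2021), 75--90.

\bibitem{LN} T.-Y.~Lee and W.-M.~Ni, \it Global existence, large time
behavior and life span of solutions of a semilinear parabolic Cauchy
problem, \rm Trans. Amer. Math. Soc. {\bf 333} (1992), 365--378.

\bibitem{Me} P.~Meier, \it On the critical exponent for
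reaction-diffusion equations, \rm Arch. Rational Mech. Anal. {\bf 109}
(1990), 63--71.

\bibitem{MP} E.~Mitidieri and S.I.~Pohozaev, \it A priori estimates and
blow-up of solutions to nonlinear partial differential equations and
inequalities, \rm Proc. Steklov Inst. Math. {\bf 234} (2001), 1--362.

\bibitem{SGKM} A.A.~Samarskii, V.A.~Galaktionov, S.P.~Kurdyumov, and
A.P.~Mikhailov, \it Blow-up in Quasilinear Parabolic Equations, \rm de
Gruyter, Berlin, 1995.

\bibitem{Zl} A.~Zlato\v s, \it Quenching and propagation of combustion
without ignition temperature cutoff, \rm Nonlinearity {\bf 18} (2005),
1463--1475.

\end{thebibliography}
\end{document}
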